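# STRANGE-QUARK POLARIZATION AND IN-PLANE DEPOLARIZATION IN $\bar pp\to\bar\Lambda\Lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin observables of $\bar pp\to\bar\Lambda\Lambda$ when the hyperons inherit the spins of an $\bar ss$ pair from the proton or antiproton. For arbitrary light-quark dynamics, and at every energy and angle, the idealized polarized-strangeness and polarized-gluon models obey
$$D_{xx}+D_{zz}=3\Pi\,(1-C_{nn}+D_{nn}-K_{nn}),$$
where the strange-quark polarization is $\Pi=-1/3$ and $\Pi=+2/3$ respectively. No other linear combination of depolarization coefficients separates the two models by its sign. In particular, negatively polarized pairs can give any value of $D_{nn}$. We also treat partial polarization and bound the effect of spin-dependent distortions.

---

Few hadronic reactions have a spin structure as well measured as that of $\bar pp\to\bar\Lambda\Lambda$. The PS185 experiment found that the hyperons are produced mostly in the spin-triplet state [1]. A transversely polarized target suffices to fix all six amplitudes up to a common phase [2], and this has been done at 1.637 GeV/$c$ [3]. The reaction has been studied in meson-exchange and quark models [4] and in partial-wave analyses [5].

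Alberg, Ellis and Kharzeev [6] connected it with the proton spin problem. They supposed that the hyperons take over the spins of an $\bar ss$ pair supplied by an incoming particle. They argued that a negatively polarized strange sea then gives a normal depolarization $D_{nn}<0$, ideally $D_{nn}=-1$, while positively polarized gluons give $D_{nn}>0$. The possible wave functions were discussed further in [7].

Richard [8] showed that $D_{nn}=-1$ is incompatible with a large longitudinal spin correlation, and many other model-independent inequalities followed [9]. Pak and Rekalo [10] proved that the longitudinal spin transfer is positive in collinear triplet production, and noted that its value is sensitive to the sign of the strange polarization. The measured $D_{nn}$ and $K_{nn}$ agreed with neither expectation of [6], but the Collaboration remarked that no quantitative predictions existed for these mechanisms [11]. We know of none since that hold at general angles.

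In this note we supply such predictions, using only the spin-inheritance hypothesis of [6] and symmetries. We find that the sign rule for $D_{nn}$ does not follow from this hypothesis. It is replaced by an equality, without free parameters, for the depolarization *in the production plane*. We also determine all amplitudes that a given triplet pair can produce, which shows that our conditions cannot be strengthened. With an additional dynamical assumption, the magnitude of the polarization becomes measurable too.

We begin with the component of the proton that contains one $\bar ss$ pair, treating spin non-relativistically as in [6]. Let $\sigma_\alpha=(1,\vec\sigma)$ act on the baryon line ($p$, $s$, $\Lambda$) and $\tau_\alpha=(1,\vec\tau)$ on the antibaryon line ($\bar p$, $\bar s$, $\bar\Lambda$). Everything except the two strange spins, including gluons and all orbital motion, will be called the remainder. The normalized wave function is linear in the proton spinor $\chi$, so it can always be written as
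$$V\chi=\chi\otimes\phi_0+\sum_i\sigma_i\chi\otimes\phi_i .\tag{1}$$
The first factor is the spin state of the $s$ quark, and the $\phi_\alpha$ are states of the $\bar s$ spin and the remainder.

Rotational invariance makes $\phi_0$ a scalar and $\phi_i$ a vector. The four states are therefore orthogonal, with $\|\phi_0\|^2=P_0$, $\|\phi_i\|^2=P_1$ and $P_0+3P_1=1$. The polarization $\Pi$ of the $s$ quark is defined by $V^\dagger\sigma_kV=\Pi\sigma_k$. Since $\sum_i\sigma_i\sigma_k\sigma_i=-\sigma_k$, we have $\Pi=P_0-P_1$, or
$$P_0=\frac{1+3\Pi}{4},\qquad P_1=\frac{1-\Pi}{4}.\tag{2}$$
Thus $\Pi\ge-1/3$, with equality exactly when $\phi_0=0$.

The Pauli algebra gives $(\vec\sigma\cdot\vec\tau-1)V=(1-\vec\sigma\cdot\vec\tau)(\vec\tau\cdot\vec\phi-\phi_0)$. The pair is therefore a spin triplet if and only if $\phi_0=\vec\tau\cdot\vec\phi$. In that case
$$\phi_i=\tfrac13\tau_i\phi_0+\xi_i,\qquad \vec\tau\cdot\vec\xi=0,\qquad \sum_i\|\xi_i\|^2=3P_1-\tfrac13P_0=\tfrac23-\Pi .\tag{3}$$
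A triplet pair thus has $\Pi\le2/3$, with equality exactly when $\vec\xi=0$. The form (1) is familiar from quantum cloning [12], and the two limits are those of the optimal universal spin-flip and cloning operations [13].

The two pictures of [6] lie at these limits. In the polarized-strangeness model the triplet pair has $S_z=-1$, and is accompanied by $L=1$, $L_z=+1$ and a spin-$\frac12$ core with spin up. The remainder then has angular momentum $3/2$, which cannot form a scalar with the $\bar s$ spin. After projection on total spin $1/2$, this state has $\phi_0=0$ and $\Pi=-1/3$. By the idealized gluon model we mean that the pair takes over the spin of a gluon whose remainder has angular momentum $1/2$. Then $S_z=+1$ with probability $2/3$ and $S_z=0$ otherwise, so $\Pi=2/3$.

The lower limit does not require a triplet pair. A $P$-wave $K^+\Lambda$ fluctuation also has $\Pi=-1/3$ [14], although its antiquark is unpolarized. Our sum rule for negative polarization will cover this case as well.

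We now turn to the reaction. The hypothesis taken from [6] is:

> **(H)** The $\Lambda$ and $\bar\Lambda$ carry the spins of the $s$ and $\bar s$ from one incoming particle, and the transition operator does not act on these two spins.

The rest of the dynamics is then a linear functional $\langle r|$ on the states of the antiproton spin and the remainder. It may depend in any way on energy, angle and light-quark spins, subject to rotational invariance and parity.

Write $\phi_\alpha=\sum_\mu|\mu\rangle\otimes\phi_\alpha^\mu$, where $\mu$ labels the $\bar s$ spin. The proton's pair contributes the amplitude $\sum_\alpha\sigma_\alpha B_\alpha$, where $(B_\alpha)_{\mu\nu}=\langle r|\nu\otimes\phi_\alpha^\mu\rangle$ and $\nu$ labels the antiproton spin. Identifying the two antiparticle spin spaces, we have ${\rm Tr}\,\tau_\beta B_\alpha=\langle r|\tau_\beta\phi_\alpha\rangle$. The pair can also come from the antiproton [8]. By charge conjugation and parity, that amplitude follows from $\sigma\leftrightarrow\tau$. The coherent sum is
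$$M=\tfrac12\sum_{\alpha,\beta}\langle r|\tau_\beta\phi_\alpha+\tau_\alpha\phi_\beta\rangle\,\sigma_\alpha\tau_\beta .\tag{4}$$

We use the *same* centre-of-mass axes for all four particles, with $z$ along the beam and $y=n$ normal to the production plane. Parity removes terms with an odd number of indices $x,z$, leaving the usual six amplitudes [2, 9]:
$$M=m_0+\sum_{i=x,n,z}m_i\,\sigma_i\tau_i+e\,(\sigma_n+\tau_n)+g\,(\sigma_x\tau_z+\sigma_z\tau_x).\tag{5}$$
Comparison with (4) gives, with no sum on $i$,
$$m_0=\langle r|\phi_0\rangle,\quad m_i=\langle r|\tau_i\phi_i\rangle,\quad e=\tfrac12\langle r|\phi_n+\tau_n\phi_0\rangle,\quad g=\tfrac12\langle r|\tau_x\phi_z+\tau_z\phi_x\rangle .\tag{6}$$

The cross section is proportional to
$$I=\tfrac14{\rm Tr}\,MM^\dagger=|m_0|^2+\sum_i|m_i|^2+2|e|^2+2|g|^2 .$$
The depolarization, the spin transfer to the $\bar\Lambda$ and the final spin correlation are defined by
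$$4ID_{ij}={\rm Tr}\,\sigma_iM\sigma_jM^\dagger,\quad 4IK_{nn}={\rm Tr}\,\tau_nM\sigma_nM^\dagger,\quad 4IC_{nn}={\rm Tr}\,\sigma_n\tau_nMM^\dagger .$$
Evaluating the traces, and writing $F$ for the singlet fraction, we have
$$\begin{aligned}
ID_{nn}&=|m_0|^2+|m_n|^2-|m_x|^2-|m_z|^2+2|e|^2-2|g|^2,\\
IK_{nn}&=2\,{\rm Re}\,(m_0^*m_n+m_x^*m_z)+2|e|^2-2|g|^2,\\
IC_{nn}&=2\,{\rm Re}\,(m_0^*m_n-m_x^*m_z)+2|e|^2+2|g|^2,\\
ID_{xx},\ ID_{zz}&=|m_0|^2-|m_n|^2\pm(|m_x|^2-|m_z|^2),\\
ID_{xz},\ ID_{zx}&=2\,{\rm Re}\,[(m_x+m_z)g^*]\pm2\,{\rm Im}\,[(m_0-m_n)e^*],\\
4IF&=|m_0-m_x-m_n-m_z|^2 .
\end{aligned}\tag{7}$$
Two combinations involve only $m_0$ and $m_n$:
$$D_\parallel\equiv D_{xx}+D_{zz}=\frac{2(|m_0|^2-|m_n|^2)}{I},\qquad Q\equiv1-C_{nn}+D_{nn}-K_{nn}=\frac{2|m_0-m_n|^2}{I}.\tag{8}$$
The inequality $Q\ge0$ is one of those in [9]. For data referred to separate in-plane axes $\hat u^\Lambda_j$ and $\hat u^p_k$, as in [3], one has $D_\parallel=\sum_{jk}D_{jk}\,\hat u^\Lambda_j\cdot\hat u^p_k$.

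The prediction of the polarized-strangeness model now follows. If $\Pi=-1/3$, then $\phi_0=0$, and (6) shows that the spin-independent amplitude vanishes for every $\langle r|$. Hence
$$m_0=0,\qquad D_\parallel=-Q\le0\qquad(\Pi=-\tfrac13).\tag{9}$$
This result allows a singlet admixture. It also survives the addition of rearrangement processes in which the $\Lambda$ takes its $s$ from the proton and the $\bar\Lambda$ takes its $\bar s$ from the antiproton. Their amplitude again has the form $\sum_\alpha\sigma_\alpha B_\alpha$ with $B_\alpha$ linear in $\phi_\alpha$, so it is traceless.

The gluon model gives the opposite sign. With $\vec\xi=0$, equations (3) and (6) yield
$$m_x=m_n=m_z=\tfrac13m_0,\quad g=0,\qquad D_\parallel=2Q\ge0\qquad(\Pi=\tfrac23).\tag{10}$$
Equations (9) and (10) are the sum rule $D_\parallel=3\Pi Q$ stated in the abstract. Inserting (10) in (7) also sharpens the gluon prediction of [6] to
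$$D_{nn}=K_{nn}=\tfrac12(1+C_{nn})\ge\tfrac23 .$$

We next show that nothing more can be deduced from (H) for a triplet pair, at a given energy and angle $0<\theta<\pi$. Substituting (3) in (6), the amplitudes become the values of $\langle r|$ on components of three multiplets:

- The scalar $\phi_0$ gives $m_0$. It is nonzero exactly when $\Pi>-1/3$.
- The vector $\frac23\tau_i\phi_0+\frac12\xi_i$ gives $e$. It never vanishes, since its contraction with $\tau_i$ is $2\phi_0$, and $\vec\xi\ne0$ when $\phi_0=0$.
- The symmetric traceless tensor $\frac12(\tau_i\xi_j+\tau_j\xi_i)$ gives $g$ and the differences $m_i-m_0/3$, which sum to zero. It is nonzero exactly when $\Pi<2/3$, since $\|\tau_x\xi_x\|=\|\xi_x\|$.

These multiplets have angular momenta 0, 1 and 2, so they are mutually orthogonal. Each nonzero one spans an irreducible representation. Choosing $r$ in the span of the components that occur in (6) therefore gives arbitrary values to the corresponding independent amplitudes. This choice respects parity: those components are even under a rotation by $\pi$ about $n$, whereas the coefficients of the parity-violating terms in (4) involve odd ones.

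It follows that the possible amplitudes are *exactly* those with $F=0$, subject to $m_0=0$ if $\Pi=-1/3$ and to (10) if $\Pi=2/3$. In particular, the wave function of [6] can produce the amplitude $e$ alone, for which $D_{nn}=+1$, or $g$ alone, for which $D_{nn}=-1$. Their superpositions give every value in between.

The same classification singles out $D_\parallel$. Suppose that a real linear combination of the five $D_{ij}$ allowed by parity is never positive in the polarized-strangeness model and never negative in the gluon model. It must vanish for the amplitude $e$ alone, which both models allow. By (7), the coefficient of $D_{nn}$ is then zero. In the strangeness model, $m_n$, $d=m_x-m_z$, $e$ and $g$ are independent, $ID_\parallel=-2|m_n|^2$, and
$$\begin{aligned}
I(D_{xx}-D_{zz})&=-2\,{\rm Re}\,m_nd^*,\\
I(D_{xz}+D_{zx})&=-4\,{\rm Re}\,m_ng^*,\\
I(D_{xz}-D_{zx})&=-4\,{\rm Im}\,m_ne^* .
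\end{aligned}$$
At fixed $m_n\ne0$, each of these can be made arbitrarily large with either sign, so their coefficients vanish too. Only a multiple of $D_\parallel$ remains.

A real proton need not lie at either limit. We have just seen that a triplet pair of intermediate polarization can produce every triplet amplitude, so some further dynamical input is then unavoidable. We give two possibilities.

The first applies to any wave function. The quantities $\kappa_0=|m_0|^2/P_0$ and $\kappa_1=|m_n|^2/P_1$ are the transition rates from two normalized states of the antiproton and the remainder. From (2) and (8),
$$2ID_\parallel=(1+3\Pi)\,\kappa_0-(1-\Pi)\,\kappa_1 .\tag{11}$$
If the rates are equal, then $ID_\parallel=2\kappa_0\Pi$, and $D_\parallel$ has the sign of $\Pi$. If they differ by at most a factor $\eta\ge1$, the measurable ratio $\rho=|m_0/m_n|^2$ lies within that factor of $(1+3\Pi)/(1-\Pi)$. Hence
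$$\frac{\rho-\eta}{\rho+3\eta}\le\Pi\le\frac{\eta\rho-1}{\eta\rho+3}.\tag{12}$$
For example, with $\eta=2$ the sign of $D_\parallel$ is that of $\Pi$ whenever $\Pi<-1/7$ or $\Pi>1/5$.

The second possibility determines the whole spin wave function. Let the remainder be a spin-$\frac12$ $uud$ core together with a single $P$-wave orbital function. This class contains the wave function of [6] and each of the five configurations in Table 1 of [7]. Let $|0\rangle$ be the singlet state of the $\bar s$ and core spins, let $|j\rangle=\tau_j|0\rangle$, and let a second label denote the Cartesian orbital state. The general scalar and vector are
$$\phi_0=a\sum_k|k,k\rangle,\qquad \phi_i=b\,|0,i\rangle-ic\sum_{jk}\epsilon_{ijk}|j,k\rangle ,\tag{13}$$
with $3(|a|^2+|b|^2+2|c|^2)=1$. For fixed $i$, it follows that
$$\tau_i\phi_i=b\,|i,i\rangle+c\sum_{k\ne i}|k,k\rangle .$$

Assume now that the transition factorizes, $\langle r|j,k\rangle=h_jf_k$, into a light-quark spin amplitude $h$ and an orbital overlap $\vec f$. The overlap is a polar vector built from the two momenta, so $f_n=0$. Reflection in the production plane then requires $h_0=h_n=0$. Equation (6) gives
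$$m_0=a\,\vec h\cdot\vec f,\qquad m_n=c\,\vec h\cdot\vec f,\qquad m_x+m_z=(b+c)\,\vec h\cdot\vec f .$$
Wherever $\vec h\cdot\vec f\neq0$, the dynamics cancels in the ratios:
$$a:b:c=m_0:(m_x+m_z-m_n):m_n .\tag{14}$$

The antiquark polarization $\bar\Pi$ is the coefficient of $\sigma_n$ in $V^\dagger\tau_nV$, which equals $2\,{\rm Re}\,[\langle\phi_0|\tau_n\phi_n\rangle+\langle\tau_z\phi_z|\tau_x\phi_x\rangle]$. Therefore
$$\Pi=3|a|^2-|b|^2-2|c|^2,\qquad \bar\Pi=2\,{\rm Re}\,[a^*(b+2c)+2b^*c]+2|c|^2 .\tag{15}$$
In this class, an amplitude analysis at one angle measures the $s$ and $\bar s$ polarizations separately. The assumptions can themselves be tested, because the ratios (14) must be independent of angle and energy.

We must also consider initial- and final-state interactions. Spin-independent distortions of any strength, including absorption, replace $\langle r|$ by an integral of such functionals over intermediate momenta. They leave (9)–(11) intact, although they may spoil the factorization used in (14).

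Spin-orbit and tensor forces between the hadrons lie outside (H). So do relativistic spin rotations, imperfect spin transfer from $s$ to $\Lambda$, and other production mechanisms. Let all of these together add $\delta M$ to the amplitude, and put $\varepsilon^2={\rm Tr}\,\delta M\delta M^\dagger/{\rm Tr}\,MM^\dagger$, where $M$ is the full amplitude. In the strangeness model $m_0$ comes entirely from $\delta M$, so $|m_0|^2\le\varepsilon^2I$. In the gluon model the same is true of $m_0-3m_n$, so $|m_0-3m_n|^2\le10\,\varepsilon^2I$ by the Schwarz inequality. Using (8) and the identity $8(|m_0|^2-|m_n|^2)=|3m_0-m_n|^2-|m_0-3m_n|^2$, we obtain
$$D_\parallel\le2\varepsilon^2\quad\text{(strangeness)},\qquad D_\parallel\ge-\tfrac52\varepsilon^2\quad\text{(gluons)}.\tag{16}$$
The equalities (9) and (10) can be corrected at first order in $\varepsilon$, but a wrong sign can appear only at second order.

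Finally, our results take a simple form at $\theta=0$ and $\pi$, where axial symmetry requires $e=g=0$ and $m_x=m_n$. Equations (7) give
$$Y\equiv2+D_{nn}+2K_{nn}-4F=\frac{2|m_0|^2+2\,{\rm Re}\,m_0^*(4m_n+m_z)}{I}.$$
With $w=|m_0|^2/I$, the Schwarz inequality implies
$$Y\le2w+6\sqrt{w(1-w)} .\tag{17}$$
Every wave function with $\Pi=-1/3$ thus gives $Y=0$ under (H). For the triplet pair of [6], where $F=0$ and $D_{nn}=K_{nn}$, the collinear value is $D_{nn}=-2/3$. The gluon value is $+2/3$. In the factorized class, (14) and (15) give
$$3(\Pi+\bar\Pi)=2(D_{nn}+K_{nn})+\frac{|m_0+m_z|^2}{I}.\tag{18}$$
There, any net negative polarization of the pair requires $D_{nn}+K_{nn}<0$ in the collinear directions.

We have not reanalysed the PS185 amplitudes, but the published values indicate what such an analysis may find. At backward angles $D_{nn}$ is near zero, $F$ is small, and $K_{nn}$ averages about $0.75$ for $\cos\theta<-0.75$ [11]. Rescaling from the $\Lambda$ decay parameter $0.642$ used by PS185 to the newer value $0.75$ [15] gives $K_{nn}\approx0.64$. Suppose that these values persist to $180^\circ$, with $F\le1/4$. Then $Y\gtrsim2.28$, and (17) requires $w\gtrsim0.13$. Any model with $\Pi=-1/3$, whatever its singlet admixture, would need corrections with $\varepsilon\gtrsim0.36$. In the factorized class, (18) would require $\Pi+\bar\Pi\gtrsim0.4$. These numbers are only indicative, since they involve an extrapolation in angle and omit experimental errors.

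Thus the observable that reflects the polarization of an inherited $\bar ss$ pair is $D_{xx}+D_{zz}$ rather than $D_{nn}$. Agreement with (9) would not by itself establish intrinsic strangeness, because the kaon-exchange Born term also has $m_0=0$. A violation, however, sets a lower limit on the part of the amplitude that maximally negatively polarized strange quarks cannot supply. The amplitudes determined in [3] suffice to carry out this test at every measured angle.
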